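\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\oM{\overline{\mathcal{M}}}
\def\Id{\mathrm{Id}}
\def\irr{\mathrm{irr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\str}{str}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[BCOV theory via boundary strata]{BCOV theory via boundary strata of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Losev, Shadrin, and Shneiberg attached a full descendant potential to every cyclic Hodge dGBV algebra. Shadrin expressed this potential, and the axioms behind it, through the Givental group action, and deduced that it is the potential of a cohomological field theory.

We give a short direct proof of Shadrin's theorem in all genera. The classes of the theory are explicit sums of boundary strata, and their factorization follows from one linear relation among divisors. The proof uses neither the invariance of cohomological field theories under the Givental group nor any recursion for correlators.
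\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of~\cite{Sha09}. We begin with the origin of that theorem and with what its known proofs require.

\subsection{BCOV theory}

Bershadsky, Cecotti, Ooguri, and Vafa \cite{BCOV94} described the B-model of a Calabi--Yau manifold by an action on polyvector fields. Barannikov and Kontsevich~\cite{BarKon98} obtained a solution of the WDVV equation from its critical value. Losev and Shadrin~\cite{LosSha07} studied the genus expansion of this solution for an abstract Hodge dGBV algebra satisfying one more condition, the $1/12$-axiom.

Several tautological equations for this expansion were checked one at a time in~\cite{LosSha07,Sha07,ShaShn07}. Then Losev, Shadrin, and Shneiberg~\cite{LSS07} defined the full descendant potential, under the name of Hodge field theory, and proved all tautological equations for it. Their proof is a calculation with graph sums for correlators, built around their Main Lemma.

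\subsection{Givental group action}

Shadrin's theorem~\cite{Sha09} has three parts, reproduced below as Propositions~\ref{prop:input}--\ref{prop:CohFT}. The axioms of the algebra say that two of Givental's operators~\cite{Giv01} annihilate the potential of a topological field theory. The exponential of a third operator turns this potential into that of Hodge field theory. The result is the potential of a cohomological field theory (CohFT).

The proof in~\cite{Sha09} has two substantial external inputs. One is the theorem that the Givental group acts on CohFTs~\cite{FSZ10,Kaz07,Tel12}. The other is the argument for the Main Lemma of~\cite{LSS07}, to which the harder implication of the first part is referred.

The closest later works extend this approach in low genus. Dotsenko, Shadrin, and Vallette~\cite{DSV13} treat homotopy BV algebras in genera $0$ and $1$, using recursions for correlators and, in genus $1$, the Gorenstein property of the tautological ring. Khoroshkin, Markarian, and Shadrin~\cite{KMS13} give an operadic treatment of genus $0$.

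\subsection{Boundary strata}

We dispense with both inputs by working with cohomology classes from the start. The infinite system of equations in the first part of the theorem comes from a single divisor class on each $\oM_{g,n}$. In genera $0$ and $1$ we write this class as an explicit linear combination of the standard relations for $\psi$-classes. In higher genus each of its coefficients is zero, by a short trace argument. This is Lemma~\ref{lem:divisor}.

The CohFT is the sum of all boundary strata, each weighted by the Feynman amplitude of its dual graph. Applying the divisor relation at the vertices of the graphs gives Lemma~\ref{lem:closed}. The factorization axiom is the value of that lemma on one bivector. The only geometric facts needed are the pull-back formulas for strata and the two relations for $\psi$-classes in Section~\ref{sec:facts}.

\subsection{Plan of the paper}

Section~\ref{sec:notions} fixes notation and states the facts on $\oM_{g,n}$ that we use. Section~\ref{sec:givental} defines the operators that occur in the theorem, and Section~\ref{sec:hodge} defines Hodge field theory. The theorem is stated and proved in Section~\ref{sec:new}.

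\subsection{Remarks}

First, several ingredients have precedents, although we prove them here. The sum of strata~\eqref{eq:Omega} is a special case of the graph formula for the Givental action~\cite{Tel12,PPZ15}, and it is anticipated by the discussion of Zwiebach invariants in~\cite{LSS07}. Lemma~\ref{lem:closed} is a version for cohomology classes of the Main Lemma of~\cite{LSS07}. The removal of a projector from an edge by means of the homotopy $G_+$ comes from~\cite{LosSha07,ShaShn07,LSS07}. Identities of the type~\eqref{eq:der} and~\eqref{eq:vanish} go back to the calculus of empty loops in~\cite{Sha07,ShaShn07,LSS07}. The cases $g\leq 1$ of Lemma~\ref{lem:divisor} are covered by~\cite{DSV13}, where the relations~\eqref{eq:psi} are applied to correlators; for $g=0$ see also~\cite{KMS13}. Our contribution is a short and complete argument on the level of classes, in all genera.

Second, our vector spaces are finite-dimensional, as in the definition of a CohFT in~\cite{Sha09}. Infinite-dimensional algebras are treated there only formally, by assuming that all tensor contractions converge. Our algebraic steps are identities between such contractions and can be read in the same formal way. We make no analytic claims.

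\section{Basic notions}\label{sec:notions}

\subsection{Signs and bivectors}

Vector spaces are $\Z_2$-graded and defined over $\C$, and tensors are contracted by the Koszul rule. To keep signs out of the formulas we use the even rules principle~\cite{DelMor99}: we extend scalars to a Grassmann algebra with infinitely many generators and write multilinear identities for even vectors only. This loses nothing. An odd vector becomes even when multiplied by a new generator, which can be cancelled afterwards. Odd operators are handled in the same way.

Let $\eta$ be an even non-degenerate scalar product. For an even operator $A$ we denote by $A^*$ its adjoint and by $[A]$ the bivector $(A\otimes 1)\eta^{-1}$. It is symmetric if $A=A^*$, and
\begin{equation}\label{eq:bivector}
(C\otimes 1)[A]=[CA],\qquad (1\otimes C)[A]=[AC^*].
\end{equation}
The operator $A$ acting on the $i$-th factor of a tensor product is denoted by $A_i$.

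\subsection{Strata in $\oM_{g,n}$}

We always assume $2g-2+n>0$. A stable graph $\Gamma$ of type $(g,n)$ is the dual graph of a curve in $\oM_{g,n}$. It has $n$ labeled leaves, and each vertex $v$ has a genus $g(v)$ and a valence $n(v)$. Its gluing map and the class of its stratum are
\[
\xi_\Gamma\colon\oM_\Gamma=\prod_v\oM_{g(v),n(v)}\to\oM_{g,n},
\qquad
\delta_\Gamma=\frac{\xi_{\Gamma*}1}{|\Aut\Gamma|}.
\]
The cotangent line class $\psi_i$ pulls back under $\xi_\Gamma$ to the $\psi$-class of the $i$-th leaf. Sums over graphs run over isomorphism classes.

The letter $B$ is reserved for graphs with one edge. We write $\psi',\psi''$ for the classes on $\oM_B$ at the two halves of this edge. If the edge is a loop, we write $\delta_B=\delta_\irr$. If $B$ has two vertices, and one of them has genus $0$ and the set of leaves $S$, we write $\delta_B=\delta_S$.

\subsection{Pull-backs and relations}\label{sec:facts}

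We use three standard facts.

First, let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ be the forgetful map. Then $\pi^*\delta_\Gamma$ is the sum of $\delta_{\Gamma'}$ over the non-isomorphic graphs $\Gamma'$ obtained by attaching the leaf $n+1$ to a vertex of $\Gamma$; see~\cite[Chapter~XVII]{ACG11}.

Second, the strata of $\oM_B$ are indexed by stable graphs $\Gamma$ with two extra leaves (by pairs of graphs, if $B$ has two vertices). Join the extra leaves into an edge to get a graph $\Gamma^\sharp$, and contract this edge to get a graph $\Gamma^\flat$. Contracting a loop raises the genus of its vertex by one. For any function $T$ on isomorphism classes of stable graphs $\Lambda$ of type $(g,n)$,
\begin{equation}\label{eq:excess}
\xi_B^*\sum_\Lambda T(\Lambda)\,\delta_\Lambda
=\sum_\Gamma\left(T(\Gamma^\flat)-(\psi'+\psi'')\,T(\Gamma^\sharp)\right)\delta_\Gamma.
\end{equation}
This is the one-edge case of the intersection formula in~\cite[Appendix~A]{GraPan03}. A branch of a stratum either meets a branch of the divisor transversally, or lies in it and acquires the class $-\psi'-\psi''$ of the normal bundle. In that reference $\xi_B^*\xi_{\Lambda*}1$ is a sum over graphs $\Gamma$ equipped with an isomorphism of $\Gamma^\flat$ or $\Gamma^\sharp$ with $\Lambda$. Each such $\Gamma$ occurs $|\Aut\Lambda|/|\Aut\Gamma|$ times, which gives the normalization in~\eqref{eq:excess}.

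Third, we have the relations~\cite{ArbCor98}
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_i+\psi_j&=\sum_{S\ni i,\ S\not\ni j}\delta_S
&&\text{on }\oM_{0,n},\ i\neq j,\\
\psi_i&=\frac{1}{12}\,\delta_\irr+\sum_{S\ni i}\delta_S
&&\text{on }\oM_{1,n}.
\end{aligned}
\end{equation}
The first one is obtained by adding the usual formulas for $\psi_i$ and $\psi_j$, in which $\psi_i$ is the sum of the divisors separating $i$ from $j$ and a fixed third point.

\subsection{CohFT}

Let $V$ be a space with a scalar product $\eta$ and an even vector $1$. Consider a system of $S_n$-equivariant even maps $\alpha_{g,n}\colon V^{\otimes n}\to H^*(\oM_{g,n})$. Let $\alpha_B\colon V^{\otimes(n+2)}\to H^*(\oM_B)$ be the product of these maps over the vertices of $B$, with the last two arguments placed at the halves of the edge. The system is a CohFT if, for all $\mathbf a=(a_1,\dots,a_n)$ and all $B$,
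\begin{gather}
\xi_B^*\alpha_{g,n}(\mathbf a)=\alpha_B(\mathbf a,\eta^{-1}),\label{eq:factorization}\\
\pi^*\alpha_{g,n}(\mathbf a)=\alpha_{g,n+1}(\mathbf a,1),\qquad
\alpha_{0,3}(a,b,1)=\eta(a,b).\label{eq:unit}
\end{gather}

Let $t(z)=\sum_{d\geq0}t_dz^d$, where $t_d$ is an even vector of $V$ whose coordinates $t_{d,\mu}$ are formal variables. For any equivariant system $\alpha$ put
\[
F_\alpha=\sum_{g,n}\frac{\hbar^{g-1}}{n!}\int_{\oM_{g,n}}
\alpha_{g,n}\bigl(t(\psi_1),\dots,t(\psi_n)\bigr).
\]
The potential of a CohFT $\alpha$ is $\exp F_\alpha$.

\subsubsection{TFT}

Let $H$ be a supercommutative Frobenius algebra with unit $1$, multiplication $m$, and even non-degenerate scalar product $\eta(a,b)=\int ab$. Then $\int m([A])=\str A$. In particular, the element $e=m([\Id])$ satisfies $\int ea=\str(a\,\cdot)$, where $a\,\cdot$ is the multiplication by $a$. The topological field theory of $H$ is the CohFT with classes of degree zero
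\[
\omega_{g,n}(\mathbf a)=\int e^g a_1\cdots a_n.
\]
Its potential is denoted by $Z^\circ$.

\section{Givental's operators}\label{sec:givental}

From Givental's theory we need only the definition of the operators that appear in the statements.

\subsection{Action on potentials}

An operator $A$ on $H$ acts on series in $t$ as the derivative along the vector field $t(z)\mapsto At(z)$. If $A=A^*$ and $A1=0$, then the quantization of $Az$ is
\begin{equation}\label{eq:hat}
(Az)\hat{\ }=L_A-\frac{\hbar}{2}\,\d_A,
\end{equation}
see~\cite[Section~3.2]{Sha09}. Here $L_A$ is the derivative along the vector field $t(z)\mapsto zAt(z)$, and $\d_A$ is the second derivative in $t_0$ along the bivector $[A]$.

Give weight $1$ to the variables $t_{d,\mu}$ and weight $2$ to $\hbar$. These operators preserve the weight, and each homogeneous component of $Z^\circ$ is a polynomial in $t_{d,\mu}$ and $\hbar^{\pm1}$. The operators that we exponentiate are locally nilpotent on polynomials, so no question of convergence arises.

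\subsection{Expansion in graphs}

Let $A=A^*$. Put $\omega_{g(v),n(v)}$ at each vertex $v$ of a stable graph $\Gamma$, the bivector $[A]$ on each edge, and $a_i$ on the $i$-th leaf. Denote the contraction of these tensors by $T^A_\Gamma(\mathbf a)$.

Wick's formula (see, e.g.,~\cite{GetKap98}) expresses the logarithm of $\exp(\frac\hbar2\d_A)\exp F_\omega$ as a sum over connected graphs, with the Taylor coefficients of $F_\omega$ at the vertices, $\hbar[A]$ on the edges, and the weights $1/|\Aut\Gamma|$. Since $\d_A$ involves only $t_0$, the edges carry no $\psi$-classes. By the projection formula, Wick's formula therefore reads
\begin{equation}\label{eq:wick}
\exp\Bigl(\frac\hbar2\,\d_A\Bigr)Z^\circ=\exp F_\alpha,
\qquad \alpha_{g,n}=\sum_\Gamma T^A_\Gamma\,\delta_\Gamma.
\end{equation}

\section{Hodge field theory}\label{sec:hodge}

We recall the definitions of~\cite{LSS07}, with the axioms numbered as in~\cite{Sha09}.

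\subsection{Cyclic Hodge algebras}

Let $H$ be a Frobenius algebra as above, with odd operators $Q$ and $G_-$ such that:
\begin{description}
\item[A1] $Q^2=G_-^2=QG_-+G_-Q=0$;
\item[A2] $H=H_0\oplus H_4$, where $1\in H_0$, both operators vanish on $H_0$, and $H_4$ has a basis consisting of quadruples $x$, $Qx$, $G_-x$, $QG_-x$.
\end{description}
Let $\Pi_0$ be the projection onto $H_0$ along $H_4$. The odd operator $G_+$ sends $Qx$ to $x$ and $QG_-x$ to $G_-x$, and it annihilates $x$, $G_-x$, and $H_0$. Choose two Grassmann generators $\theta,\theta'$ and form the even operators
\[
q=\theta Q,\qquad \Delta=\theta G_-,\qquad h=\theta'G_+,\qquad P=G_-G_+.
\]
The algebra is a cyclic Hodge algebra if, moreover:
\begin{description}
\item[A3] (Leibniz rule) $q(ab)=q(a)b+aq(b)$;
\item[A4] ($7$-term relation)
\[
\Delta(abc)=\Delta(ab)c+\Delta(ac)b+\Delta(bc)a-\Delta(a)bc-\Delta(b)ac-\Delta(c)ab;
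\]
\item[A5] ($1/12$-axiom) $\str(\Delta\circ a\,\cdot)=\frac1{12}\str(\Delta(a)\,\cdot)$;
\item[A6] $q^*=-q$, $\Delta^*=\Delta$, $h^*=h$.
\end{description}
Axiom A7, the non-degeneracy of $\eta$, is part of our definition of a Frobenius algebra.

The operator $P$ sends $Qx$ to $G_-x$ and annihilates $H_0$ and the other three vectors of each quadruple. One checks on the basis that
\begin{gather}
P^2=\Delta P=P\Delta=0,\qquad qP-Pq=-\Delta,\label{eq:P}\\
qh-hq=\theta'\theta\,(\Id-\Pi_0),\qquad \Delta h=h\Delta=\theta'\theta\,P.\label{eq:h}
\end{gather}
By~\eqref{eq:h} and A6, the operators $P$ and $\Pi_0$ are self-adjoint. Hence the restriction of $\eta$ to $H_0$ is non-degenerate, and its inverse is $[\Pi_0]$.

\subsection{Potential}\label{sec:potential}

The correlators of Hodge field theory are
\begin{equation}\label{eq:correlators}
\langle\tau_{d_1}(a_1)\cdots\tau_{d_n}(a_n)\rangle_g
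=\sum_\Gamma\frac{T^P_\Gamma(\mathbf a)}{|\Aut\Gamma|}
\int_{\oM_\Gamma}\psi_1^{d_1}\cdots\psi_n^{d_n},
\end{equation}
where $\Gamma$ runs over the stable graphs of type $(g,n)$. Its potential is
\[
\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\sum_{d_1,\dots,d_n}
\langle\tau_{d_1}(t_{d_1})\cdots\tau_{d_n}(t_{d_n})\rangle_g,
\qquad t_d\in H_0.
\]

In~\cite[Section~4.4]{Sha09} a vertex of genus $k$ is drawn with $k$ ``empty loops'' carrying $[\Id]$, which produce the factor $e^k$ in $\omega$. The numbers called there $T(\Gamma)$, $A(\Gamma)$, and $P(\Gamma)$ are our $T^P_\Gamma(\mathbf a)$, $1/|\Aut\Gamma|$, and the integral in~\eqref{eq:correlators}. The parity operators inserted there in the cycles of a graph implement the Koszul rule.

\section{Hodge field theory via boundary strata}\label{sec:new}

The following three propositions form the theorem of~\cite{Sha09}. The last one is stated with an explicit formula for the classes.

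\subsection{Input}

Let $H$ be a Frobenius algebra satisfying A1, A2, and A6.

\begin{proposition}\label{prop:input}
Axiom {\rm A3} holds if and only if $QZ^\circ=0$. Axioms {\rm A4} and {\rm A5} both hold if and only if $(G_-z)\hat{\ }Z^\circ=0$.
\end{proposition}

\subsection{Potential}

Now let $H$ be a cyclic Hodge algebra. Put
\[
Z=\exp\bigl(-(G_-G_+z)\hat{\ }\bigr)Z^\circ\big|_{H_0},
\]
and define equivariant maps $\Omega_{g,n}\colon H^{\otimes n}\to H^*(\oM_{g,n})$ by
\begin{equation}\label{eq:Omega}
\Omega_{g,n}=\sum_\Gamma T^P_\Gamma\,\delta_\Gamma.
\end{equation}

\begin{proposition}\label{prop:potential}
The series $Z$ equals the potential of Hodge field theory from Section~\ref{sec:potential}.
\end{proposition}

\begin{proposition}\label{prop:CohFT}
The restriction of $\Omega$ to $H_0$ is a CohFT, and $Z$ is its potential.
\end{proposition}

In particular, $Z$ satisfies the string and dilaton equations and all tautological equations.

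\subsection{Proofs}

\subsubsection{Proof of the first statement of Proposition~\ref{prop:input}}

We have $qZ^\circ=F_\gamma Z^\circ$, where $\gamma_{g,n}=\omega_{g,n}\circ\sum_iq_i$. If $F_\gamma=0$, its $(0,3)$-term gives
\[
\int\bigl(q(a)b+aq(b)-q(ab)\bigr)c=0
\]
for all $c$, which is A3. Conversely, A3 and~\eqref{eq:bivector} give $q(e)=m([q+q^*])=0$. Since $q^*1=0$, we obtain
\begin{equation}\label{eq:q-closed}
\gamma_{g,n}(\mathbf a)=\int q(e^ga_1\cdots a_n)=0.
\end{equation}

\subsubsection{A relation among divisors}

Consider the divisor class
\[
\beta_{g,n}=\sum_{i=1}^n\psi_i\,\omega_{g,n}\circ\Delta_i-\sum_BT^\Delta_B\,\delta_B.
\]
Write $a_S=\prod_{i\in S}a_i$ and $f=m([\Delta])$, so that $\int fa=\str(\Delta\circ a\,\cdot)$. If the edge of $B$ cuts off a vertex of genus $k$ with the set of leaves $S$, or if it is a loop, then $T^\Delta_B(\mathbf a)$ equals, respectively,
\begin{equation}\label{eq:coefficients}
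\int\Delta(e^ka_S)\,e^{g-k}a_{S^c}
\qquad\text{or}\qquad
\int e^{g-1}f\,a_1\cdots a_n.
\end{equation}

\begin{lemma}\label{lem:divisor}
Axioms {\rm A4} and {\rm A5} imply that $\beta_{g,n}=0$ for all $g$ and $n$.
\end{lemma}

\begin{proof}
Axiom A4 says that the symmetric bracket
\[
\{a,b\}=\Delta(ab)-\Delta(a)b-a\Delta(b)
\]
is a derivation in each argument. Axiom A5 says that $\Delta(e)=12f$.

\emph{Genus $0$.} Since $\Delta^*=\Delta$ and $\Delta1=0$, we have $\int\Delta(a)b=-\frac12\int\{a,b\}$. Expanding the bracket in both arguments gives
\[
\int\Delta(a_S)\,a_{S^c}=\sum_{i\in S,\ j\notin S}c_{ij},
\qquad
c_{ij}=c_{ji}=-\frac12\int\{a_i,a_j\}\prod_{l\neq i,j}a_l.
\]
The case $S=\{i\}$ is the coefficient of $\psi_i$. Therefore, by~\eqref{eq:psi},
\[
\beta_{0,n}(\mathbf a)=\sum_{i<j}c_{ij}\Bigl(\psi_i+\psi_j-\sum_{S\ni i,\ S\not\ni j}\delta_S\Bigr)=0.
\]

\emph{Genus $1$.} The element $e$ annihilates the image of every even derivation $D$. Indeed, for all $b$ and $c$ the multiplication by $cD(b)$ is the commutator of $cD$ and $b\,\cdot$, so its supertrace $\int ecD(b)$ is zero. Taking $D=\{a,\cdot\}$ we get $e\{a,b\}=0$, that is,
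\begin{equation}\label{eq:der}
\text{the operator }a\mapsto e\Delta(a)\text{ is a derivation.}
\end{equation}
Let $u_i=\int e\Delta(a_i)\prod_{l\neq i}a_l$ be the coefficient of $\psi_i$. By~\eqref{eq:der}, the number~\eqref{eq:coefficients} attached to $\delta_S$ is $\sum_{i\in S}u_i$. The number attached to $\delta_\irr$ is $\frac1{12}\int e\Delta(a_1\cdots a_n)=\frac1{12}\sum_iu_i$. Therefore, by~\eqref{eq:psi},
\[
\beta_{1,n}(\mathbf a)=\sum_iu_i\Bigl(\psi_i-\frac1{12}\,\delta_\irr-\sum_{S\ni i}\delta_S\Bigr)=0.
\]

\emph{Genus $g\geq2$.} We claim that for all $a$
\begin{equation}\label{eq:vanish}
e^2\Delta(a)=0,\qquad ef=0,\qquad e\Delta(ea)=0.
\end{equation}
The first identity holds because $e$ annihilates the image of the derivation~\eqref{eq:der}. Applying this derivation to $e=m([\Id])$ gives $e\Delta(e)=2ef$, whereas A5 gives $e\Delta(e)=12ef$. Hence $ef=e\Delta(e)=0$, and then $e\Delta(ea)=e\Delta(e)a+e^2\Delta(a)=0$.

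By the self-adjointness of $\Delta$ we may assume $k\leq g-k$ in~\eqref{eq:coefficients}. Then either $g-k\geq2$ or $k=g-k=1$. So~\eqref{eq:vanish} shows that all the numbers~\eqref{eq:coefficients} vanish, and so do the coefficients of the classes $\psi_i$.
\end{proof}

\subsubsection{Proof of the second statement of Proposition~\ref{prop:input}}

By~\eqref{eq:hat} and the part of~\eqref{eq:wick} that is linear in $A$,
\[
(\Delta z)\hat{\ }Z^\circ=F_\beta Z^\circ.
\]
If A4 and A5 hold, this is zero by Lemma~\ref{lem:divisor}.

Conversely, if $F_\beta=0$, then $\beta_{0,4}$ and $\beta_{1,1}$ have zero integrals. On $\oM_{0,4}$ each $\psi_i$ and each boundary divisor has degree $1$. So the integral of $\beta_{0,4}(a,b,c,d)$ is the scalar product of $d$ with the difference of the two sides of A4. On $\oM_{1,1}$ the degrees of $\psi_1$ and $\delta_\irr$ are $\frac1{24}$ and $\frac12$. So the integral of $\beta_{1,1}(a)$ is $\frac1{24}\str(\Delta(a)\,\cdot)-\frac12\str(\Delta\circ a\,\cdot)$, and its vanishing is A5.\qed

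\subsubsection{Proof of Proposition~\ref{prop:potential}}

The operator $\d_P$ has constant coefficients and differentiates only along the image of $P$. Since $P^2=0$, the vector field $zPt(z)$ is constant in these directions. Thus $L_P$ and $\d_P$ commute, and~\eqref{eq:wick} gives
\[
\exp\bigl(-(Pz)\hat{\ }\bigr)Z^\circ=\exp(-L_P)\exp F_\Omega.
\]
The operator $\exp(-L_P)$ is the substitution $t(z)\mapsto(1-zP)t(z)$, which is the identity on $H_0$. Hence
\begin{equation}\label{eq:Z}
Z=\exp F_\Omega\big|_{H_0}.
\end{equation}
By the projection formula, the integral of $\Omega_{g,n}(\mathbf a)\prod_i\psi_i^{d_i}$ is the correlator~\eqref{eq:correlators}.\qed

\subsubsection{Proof of Proposition~\ref{prop:CohFT}}

In view of~\eqref{eq:Z}, it remains to check~\eqref{eq:factorization} and~\eqref{eq:unit} on $H_0$. We first prove an identity on the whole of $H$.

\begin{lemma}\label{lem:closed}
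We have $\Omega_{g,n}\circ\sum_i(q_i-\psi_i\Delta_i)=0$ on $H^{\otimes n}$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:q-closed} at each vertex of a graph $\Gamma$ and add the results. The two terms at the halves of an edge combine into $(q\otimes1+1\otimes q)[P]=-[\Delta]$, by~\eqref{eq:bivector} and~\eqref{eq:P}. Thus
\begin{equation}\label{eq:marked}
\Omega_{g,n}\circ\sum_iq_i=\sum_\Gamma\sum_{\epsilon}T_{\Gamma,\epsilon}\,\delta_\Gamma,
\end{equation}
where $\epsilon$ runs over the edges of $\Gamma$, and $T_{\Gamma,\epsilon}$ is $T^P_\Gamma$ with $[\Delta]$ in place of $[P]$ on $\epsilon$.

Contract $\epsilon$ to a vertex $v$ of a graph $\Lambda$. This identifies the pairs $(\Gamma,\epsilon)$ with the triples $(\Lambda,v,B)$, where $B$ is a one-edge graph of genus $g(v)$ whose leaves are the half-edges at $v$. It also identifies their automorphism groups. By the orbit-stabilizer formula, the right hand side of~\eqref{eq:marked} equals
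\[
\sum_\Lambda\frac1{|\Aut\Lambda|}\sum_v\xi_{\Lambda*}\,
T_{\Lambda,v}\Bigl(\sum_BT^\Delta_B\,\delta_B\Bigr),
\]
where $T_{\Lambda,v}(X)$ is $T^P_\Lambda$ with $X$ in place of $\omega$ at $v$.

By Lemma~\ref{lem:divisor}, the innermost sum equals $\sum_j\psi_j\,\omega\circ\Delta_j$, where $j$ runs over the half-edges at $v$, leaves included. If $j$ is a half of an edge, its term vanishes because $\Delta P=0$. The terms of the leaves add up to $\sum_i\psi_i\,\Omega_{g,n}\circ\Delta_i$.
\end{proof}

From now on $a_1,\dots,a_n\in H_0$, so $q$, $\Delta$, and $P$ annihilate each $a_i$.

\emph{Factorization.} In the notation of~\eqref{eq:excess} we have $T^P_{\Gamma^\sharp}(\mathbf a)=T^P_\Gamma(\mathbf a,[P])$ by definition, and $T^P_{\Gamma^\flat}(\mathbf a)=T^P_\Gamma(\mathbf a,[\Id])$ because $\omega$ satisfies~\eqref{eq:factorization}. Hence
\begin{equation}\label{eq:restriction}
\xi_B^*\Omega_{g,n}(\mathbf a)=\Omega_B\bigl(\mathbf a,\,[\Id]-(\psi'+\psi'')[P]\bigr).
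\end{equation}
Lemma~\ref{lem:closed} holds for $\Omega_B$ as well: if $B$ has two vertices, add the identities for the two factors. Evaluate it on $(\mathbf a,[h])$. Only the last two arguments contribute, and~\eqref{eq:bivector} and~\eqref{eq:h} give
\begin{align*}
0&=\Omega_B\bigl(\mathbf a,\,[qh-hq]-\psi'[\Delta h]-\psi''[h\Delta]\bigr)\\
&=\theta'\theta\;\Omega_B\bigl(\mathbf a,\,[\Id]-[\Pi_0]-(\psi'+\psi'')[P]\bigr).
\end{align*}
Cancel $\theta'\theta$ and compare with~\eqref{eq:restriction}. We get $\xi_B^*\Omega_{g,n}(\mathbf a)=\Omega_B(\mathbf a,[\Pi_0])$, which is~\eqref{eq:factorization} for $H_0$.

\emph{Unit.} Clearly $\Omega_{0,3}(a,b,1)=\int ab$. Consider the graphs in $\Omega_{g,n+1}(\mathbf a,1)$. If a graph remains stable when its last leaf is erased, then erasing this leaf does not change its weight $T^P$. By the first fact of Section~\ref{sec:facts}, such graphs contribute $\pi^*\Omega_{g,n}(\mathbf a)$.

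In any other graph the last leaf is attached to a trivalent vertex of genus $0$, which then pairs its two remaining half-edges by $\eta$. Since $2g-2+n>0$, these belong either to two different edges, or to an edge and a leaf $i$. The contraction produces $[P^2]=0$ in the first case and $Pa_i=0$ in the second. This proves~\eqref{eq:unit}, and with it the proposition.\qed

\subsection{Remark}

The facts of Section~\ref{sec:facts} hold modulo rational equivalence, so~\eqref{eq:Omega} defines a CohFT with values in the Chow rings with complex coefficients. Also, axioms A1 and A2 enter the proof only through~\eqref{eq:P}, \eqref{eq:h}, and the fact that $H_0$ contains $1$ and is annihilated by $Q$, $G_-$, and $P$. One may therefore allow extra summands $\langle y,Qy\rangle$ annihilated by $G_-$, as in the closing remark of~\cite{Sha09}, provided that the extension of $G_+$ by $G_+Qy=y$, $G_+y=0$ satisfies A6.

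\end{document}
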